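\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ND}{\mathcal{ND}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\LIM}[2]{#1\text{-}LIM(\mathcal{C}(#2))}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\baselineskip=17pt

\title[Ideal limits and dimension]{Ideal limits of continuous functions and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


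\begin{abstract}
Debs and Saint Raymond proved that on a zero-dimensional Polish space the pointwise limits of continuous functions along an analytic ideal of rank $\alpha$ are exactly the functions of Borel class $\alpha$. We settle the question whether zero-dimensionality can be omitted. The theorem is true on every finite-dimensional Polish space, in particular on the real line. For every $\alpha\geq 3$ it is false on the Hilbert cube, and on every strongly infinite-dimensional compactum. The failure is witnessed by a new family of ideals. These ideals also solve the problem of the least Borel complexity of an ideal of a given rank: for $\alpha\geq 3$ the answer is $\bS^0_{1+\alpha}$.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{ideal} on a countably infinite set $N$ we mean a family $\I\subset\mathcal{P}(N)$ which is hereditary, is closed under finite unions, contains all finite sets and does not contain $N$. We write $\I^*=\{N\setminus A:A\in\I\}$. For $Y\notin\I$, the \emph{restriction} $\I\upharpoonright Y=\I\cap\mathcal{P}(Y)$ is an ideal on $Y$. The words ``Borel'' and ``analytic'' refer to the product topology of $\mathcal{P}(N)=2^N$. The \emph{Kat\v{e}tov order} is defined by letting $\I\leq_K\J$ if some function $p\colon\bigcup\J\to\bigcup\I$ satisfies $p^{-1}[A]\in\J$ for all $A\in\I$. The ideal $\Fin^1$ consists of the finite subsets of $\omega$, and $A\subset\omega\times\omega^n$ is in $\Fin^{n+1}$ if all but finitely many of its sections are in $\Fin^n$.

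A function $f\colon X\to\R$ is the \emph{$\I$-limit} of $(f_n)_{n\in N}$ if
$$\{n\in N:|f_n(x)-f(x)|\geq\epsilon\}\in\I$$
for all $x\in X$ and $\epsilon>0$. The family of all $\I$-limits of continuous functions on $X$ is denoted by $\LIM{\I}{X}$. Clearly, $\I\leq_K\J$ implies $\LIM{\I}{X}\subset\LIM{\J}{X}$.

Laczkovich and Rec\l aw \cite{LR} proved that a Borel ideal $\I$ produces only functions of the first Baire class if and only if $\Fin^2\not\leq_K\I$. For quasi-continuous functions the analogous role is played by the ideal $\mathcal{WR}$, by results of Natkaniec and Szuca \cite{NS} and Kwela \cite{KwelaWR}. These theorems tell us when ideal limits give new functions. This paper is about the question of which functions they give, which goes back to Kat\v{e}tov \cite{Katetov}.

Let $\B_\alpha(X)$ be the family of functions of \emph{Borel class $\alpha$}, i.e., those $f\colon X\to\R$ for which preimages of open sets are $\bS^0_{1+\alpha}$. For finite $\alpha$ this is the $\alpha$-th Baire class. The \emph{rank} of an analytic ideal $\I$ is the countable ordinal
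$$\rk(\I)=\min\{\alpha:\text{there is }S\in\bS^0_{1+\alpha}\text{ with }\I\subset S\text{ and }S\cap\I^*=\emptyset\}.$$

\begin{thm}[Debs and Saint Raymond, cf. \cite{DS}]
\label{DS}
If $\I$ is an analytic ideal and $X$ is a zero-dimensional Polish space, then
\begin{equation}
\label{equality}
\LIM{\I}{X}=\B_{\rk(\I)}(X).
\end{equation}
\end{thm}

Debs and Saint Raymond showed that $\rk(\Fin^n)=n$. They conjectured that every analytic ideal of rank $n$ contains an isomorphic copy of $\Fin^n$, and similarly for infinite ranks \cite[Conjecture 7.8]{DS}. This is true for ranks $1$ and $2$, and so for these ranks (\ref{equality}) holds on all Polish spaces (cf. \cite{DS} and \cite{LR}). The conjecture would have had two consequences. It would have removed zero-dimensionality from Theorem \ref{DS}, and by \cite{DS2} it would have shown that an ideal of rank $n$ is never $\bP^0_{2n}$. Kwela refuted the conjecture in \cite{KwelaInd} and \cite{KwelaConj}. His examples do not decide either consequence, which leaves the following two problems (both are discussed in the introduction of \cite{KwelaConj}).

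\begin{itemize}
\item Does (\ref{equality}) hold for all Polish spaces? As far as we know, this was open even for $X=\R$.
\item What is the least Borel complexity of an ideal of a given rank (cf. \cite[Conjecture 8.5]{DS})?
\end{itemize}

We solve both problems. The counterexamples come from a new family of ideals. Let $\Omega$ be the countable set of all continuous functions $c\colon 2^\omega\to 2$. A \emph{pattern} is a function $\sigma$ from a finite subset of $2^\omega$ into $2$. The sets
$$[\sigma]=\{c\in\Omega:\sigma\subset c\}$$
are nonempty and form a clopen base of the topology of pointwise convergence on $\Omega$. The characteristic function of a set $D$ is denoted by $\chi_D$.

\begin{defin}
Let $D\subset 2^\omega$. A set $A\subset\Omega$ belongs to $\ND_D$ if $A\cap[\sigma]$ is nowhere dense in $\Omega$ for some pattern $\sigma\subset\chi_D$.
\end{defin}

This is an ideal, since $\Omega$ is a Hausdorff space without isolated points and the patterns contained in $\chi_D$ are closed under finite unions.

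Recall that a compact metrizable space $K$ is \emph{strongly infinite-dimensional} if there are pairs $(F^0_i,F^1_i)$, $i\in\omega$, of disjoint closed subsets of $K$ with the following property: any continuous functions $g_i\colon K\to\R$, $i\in\omega$, with $g_i=-1$ on $F^0_i$ and $g_i=1$ on $F^1_i$, have a common zero. The basic example is the Hilbert cube $[0,1]^\omega$ with its pairs of opposite faces (cf. \cite{Engelking}).

Our main result says that the answer to the first problem depends on dimension.

\begin{thm}
\label{MainTheorem}
Let $X$ be a Polish space.
\begin{enumerate}
\item If $X$ is finite-dimensional, or more generally a countable union of closed finite-dimensional sets, then $\LIM{\I}{X}=\B_{\rk(\I)}(X)$ for every analytic ideal $\I$.
\item If $X$ contains a strongly infinite-dimensional compact set, then there is $f\in\B_3(X)$ which is not a limit of continuous functions along any restriction of any ideal $\ND_D$. In particular, for every $3\leq\alpha<\omega_1$ there is a Borel ideal $\I$ of rank $\alpha$ with $f\notin\LIM{\I}{X}$.
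\end{enumerate}
\end{thm}

On the Hilbert cube, $f$ is simply the characteristic function of the set of sequences converging to $0$. There are Polish spaces covered by neither part of the theorem, and we do not decide (\ref{equality}) for them. For convex sets, and in particular for Banach spaces, the answer is complete.

\begin{cor}
\label{convex}
Let $X$ be a closed convex subset of a separable Banach space. TFAE:
\begin{enumerate}
\item $X$ is finite-dimensional;
\item $\LIM{\I}{X}=\B_{\rk(\I)}(X)$ for every Borel ideal $\I$;
\item for every Borel ideal $\I$ there is $\beta$ with $\LIM{\I}{X}=\B_\beta(X)$;
\item the families $\LIM{\I}{X}$, for Borel ideals $\I$, are linearly ordered by inclusion.
\end{enumerate}
\end{cor}

The ideals $\ND_D$ have two further uses. The first is the solution of the second problem. The ideal $\Fin^1$ is $\bS^0_2$ and $\Fin^2$ is $\bS^0_4$, while every $\bP^0_4$ ideal has rank $1$ by \cite[Theorem 9.1]{DS}. So the answers for ranks $1$ and $2$ are $\bS^0_2$ and $\bS^0_4$. The next theorem gives all remaining values.

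\begin{thm}
\label{Complexity}
Let $3\leq\alpha<\omega_1$. There is $D\subset 2^\omega$ such that $\ND_D$ is a $\bS^0_{1+\alpha}$ ideal of rank $\alpha$. No $\bP^0_{1+\alpha}$ ideal has rank $\alpha$.
\end{thm}

Thus the least classes for ranks $1,2,3,4,5,\ldots$ are $\bS^0_2,\bS^0_4,\bS^0_4,\bS^0_5,\bS^0_6,\ldots$, and the expected value $\bS^0_{2n}$ is wrong for every $n\geq 3$.

The second use concerns the conjecture itself. The counterexample from \cite{KwelaConj} has a restriction isomorphic to $\Fin^3$, so one could still hope that the conjecture holds after passing to a restriction. This is not so, however large the rank is.

\begin{cor}
\label{local}
For every $3\leq\alpha<\omega_1$ there is a Borel ideal $\I$ of rank $\alpha$ such that $\Fin^3\not\leq_K\I\upharpoonright Y$ for all $Y\notin\I$.
\end{cor}

In Section $2$ we study the ideals $\ND_D$ and prove Theorem \ref{Complexity}. Section $3$ deals with finite-dimensional spaces. It also shows that an analytic ideal violating (\ref{equality}) must have a restriction Kat\v{e}tov above Solecki's ideal. Section $4$ is purely topological. Theorem \ref{MainTheorem} and both corollaries are derived in Section $5$.

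\section{Complexity of the ideals $\ND_D$}

Let $A\subset\Omega$. We say that a pattern $\sigma$ \emph{avoids} $A$ if $[\sigma]\cap A=\emptyset$, and that it is \emph{thin for} $A$ if $[\sigma]\cap A$ is nowhere dense. So $A$ is dense in $[\sigma]$ if and only if no extension of $\sigma$ avoids $A$. Likewise, $\sigma$ is thin for $A$ if and only if every extension of $\sigma$ has a further extension avoiding $A$. Two patterns are \emph{compatible} if their union is a pattern.

The ideal of nowhere dense subsets of $\Omega$ was shown to be Borel by Todor\v{c}evi\'c and Uzc\'ategui \cite{TU}. The definition of $\ND_D$ has an additional quantifier over uncountably many patterns. We remove it by recovering the domain of a minimal thin pattern from $A$. This resembles the use of supports in the theory of function spaces (cf. \cite{Krupski}).

\begin{defin}
A \emph{frame} is a finite sequence $W=((W_0,e_0),\ldots,(W_n,e_n))$, where $W_0,\ldots,W_n$ are pairwise disjoint clopen subsets of $2^\omega$ and $e_i\in 2$. For $A\subset\Omega$, let $C_W(A)$ be the set of all $x_0\in W_0$ for which there are $x_1\in W_1,\ldots,x_n\in W_n$ such that the pattern $\{(x_i,e_i):i\leq n\}$ avoids $A$. If $C_W(A)$ has exactly one element, we denote this element by $s_W(A)$. Otherwise $s_W(A)$ is undefined.
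\end{defin}

Note that there are only countably many frames.

\begin{lem}
\label{recover}
Suppose that $\sigma$ is thin for $A$ and no proper subpattern of $\sigma$ is thin for $A$. Then for every $x\in\dom\sigma$ there is a frame $W$ with $s_W(A)=x$.
\end{lem}

\begin{proof}
The pattern obtained from $\sigma$ by deleting $x$ is not thin for $A$, so it has an extension $\tau$ such that $A$ is dense in $[\tau]$. The patterns $\tau$ and $\sigma$ are incompatible, as otherwise $\tau\cup\sigma$ would have an extension avoiding $A$. Hence $x\in\dom\tau$ and $\tau(x)\neq\sigma(x)$.

Changing the value of $\tau$ at $x$ gives an extension of $\sigma$. Extend it further to a pattern $\rho$ avoiding $A$. Write $\rho=\{(x_i,e_i):i\leq n\}$, where the points $x_i$ are distinct and $x_0=x$. Choose pairwise disjoint clopen sets $W_i\ni x_i$ and let $W$ be the resulting frame. Then $x\in C_W(A)$.

Suppose that $x'_i\in W_i$ for $i\leq n$ and that $\rho'=\{(x'_i,e_i):i\leq n\}$ avoids $A$. Since $A$ is dense in $[\tau]$, the patterns $\rho'$ and $\tau$ disagree at some point. As $\dom\tau\subset\dom\rho$ and the sets $W_i$ are disjoint, this point is $x_i=x'_i$ for some $i$, and $\tau(x_i)\neq e_i$. But $\tau$ disagrees with $\rho$ only at $x_0$. So $i=0$ and $x'_0=x$. Thus $C_W(A)=\{x\}$.
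\end{proof}

\begin{lem}
\label{continuity}
Let $K$ be a compact metrizable space. Suppose that sets $A(y)\subset\Omega$, $y\in K$, are such that $\{y\in K:c\in A(y)\}$ is open for each $c\in\Omega$.
\begin{enumerate}
\item For every frame $W$, the partial function $y\mapsto s_W(A(y))$ is continuous and its domain is $G_\delta$.
\item For every open $O\subset\Omega$, the set $\{y\in K:A(y)\text{ is dense in }O\}$ is $G_\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\bar e\in 2^n$ put
$$R_{\bar e}=\{(y,\bar x)\in K\times(2^\omega)^n:\text{no }c\in A(y)\text{ has }c(x_i)=e_i\text{ for all }i<n\}.$$
The complement of this set is a union of open sets, one for each $c\in\Omega$. So $R_{\bar e}$ is compact.

{\bf(1):} The set $\Gamma=\{(y,x):x\in C_W(A(y))\}$ is a projection of a closed subset of some $R_{\bar e}$, hence it is compact. Therefore the set of $y$ with nonempty section $\Gamma_y$ is closed, and so is the set of $y$ for which $\Gamma_y$ has diameter at least $2^{-k}$. It follows that the set of $y$ with $|\Gamma_y|=1$ is $G_\delta$. On this set our function has a closed graph and takes values in a compact space, so it is continuous.

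{\bf(2):} Since $\Omega$ is countable, $O$ is a countable union of basic sets. So we may assume that $O=[\sigma]$. The set $A(y)$ is not dense in $[\sigma]$ if and only if there are $n$, $\bar e\in 2^n$ and a one-to-one sequence $\bar x$ such that $\sigma\subset\{(x_i,e_i):i<n\}$ and $(y,\bar x)\in R_{\bar e}$. For fixed $n$ and $\bar e$, these pairs $(y,\bar x)$ form a $\sigma$-compact set. Hence the set of such $y$ is $F_\sigma$.
\end{proof}

\begin{lem}
\label{petals}
A pattern $\sigma$ is thin for $A$ if and only if for every $m$ there are patterns $\pi_1,\ldots,\pi_m$ such that $\sigma,\pi_1,\ldots,\pi_m$ have pairwise disjoint domains and each $\sigma\cup\pi_j$ avoids $A$.
\end{lem}

\begin{proof}
Assume that the condition holds and let $\tau\supset\sigma$ be a pattern. For $m>|\dom\tau|$, some $\pi_j$ has domain disjoint from $\dom\tau$. Then $\tau\cup\pi_j$ is a pattern avoiding $A$.

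Conversely, assume that $\sigma$ is thin for $A$. It suffices to find, for a given finite $T\supset\dom\sigma$, a pattern $\pi$ with domain disjoint from $T$ such that $\sigma\cup\pi$ avoids $A$. Let $\tau_1,\ldots,\tau_l$ be all extensions of $\sigma$ with domain $T$. Choose successively patterns $\rho_1\subset\ldots\subset\rho_l$ with domains disjoint from $T$ so that $\tau_i\cup\rho_i$ avoids $A$. Since $[\sigma\cup\rho_l]\subset\bigcup_i[\tau_i\cup\rho_i]$, we can take $\pi=\rho_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Complexity}]
Fix $D\in\bD^0_{1+\alpha}$ which is not $\bS^0_{1+\beta}$ for any $\beta<\alpha$. If $\alpha=\beta+1$, any set in $\bP^0_{1+\beta}\setminus\bS^0_{1+\beta}$ will do. If $\alpha$ is limit, place such sets, for all $\beta<\alpha$, in pairwise disjoint clopen subsets of $2^\omega$ and take their union.

We first compute the complexity of $\ND_D$, using Lemma \ref{continuity} and the sets $R_{\bar e}$ for $K=\mathcal{P}(\Omega)$ and $A(y)=y$. For $\bar e\in 2^r$, let $P_{\bar e}$ be the set of all $(A,\bar x)\in\mathcal{P}(\Omega)\times(2^\omega)^r$ such that $\bar x$ is one-to-one and $\{(x_i,e_i):i<r\}$ is thin for $A$. Consider the condition from Lemma \ref{petals}. Once $m$ and the sizes and values of $\pi_1,\ldots,\pi_m$ are fixed, it asks for finitely many points satisfying an open condition (all points are distinct) and a closed one (the patterns avoid $A$). So for each $m$ it defines a countable union of projections of $\sigma$-compact sets. Hence $P_{\bar e}$ is $\bP^0_3$.

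Every thin pattern contains a minimal one. So, by Lemma \ref{recover}, $A\in\ND_D$ if and only if there are $r\in\omega$, frames $W^0,\ldots,W^{r-1}$ and $\bar e\in 2^r$ such that
\begin{itemize}
\item $x_i=s_{W^i}(A)$ is defined for each $i<r$;
\item $(A,\bar x)\in P_{\bar e}$;
\item $\chi_D(x_i)=e_i$ for each $i<r$.
\end{itemize}
The first condition defines a $G_\delta$ set on which $\bar x$ depends continuously on $A$. Relative to this set, the second condition is $\bP^0_3$ and the third is $\bD^0_{1+\alpha}$. Since $1+\alpha\geq 4$, the ideal $\ND_D$ is $\bS^0_{1+\alpha}$. In particular $\rk(\ND_D)\leq\alpha$, as the ideal itself can serve as the separating set.

Next, consider the continuous map $\varphi\colon 2^\omega\to\mathcal{P}(\Omega)$ given by $\varphi(x)=\{c:c(x)=0\}$. If $x\in D$, then the pattern $\{(x,1)\}\subset\chi_D$ avoids $\varphi(x)$, so $\varphi(x)\in\ND_D$. Similarly, if $x\notin D$, then $\varphi(x)\in\ND_D^*$. Thus $D=\varphi^{-1}[S]$ for every set $S$ separating $\ND_D$ from $\ND_D^*$. By the choice of $D$ we get $\rk(\ND_D)=\alpha$.

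The last assertion follows from Theorem \ref{DS} by a diagonal argument. Suppose that $\I$ is a $\bP^0_{1+\alpha}$ ideal on $\omega$ of rank $\alpha$. The disjoint $\bP^0_{1+\alpha}$ sets $\I$ and $\I^*$ are separated by some $\bD^0_{1+\alpha}$ set $S\supset\I$ (cf. \cite[22.16]{Kechris}). Let $Z=\Omega^\omega$, where for the moment $\Omega$ is discrete, and let $j$ be a homeomorphism of $Z$ onto a $G_\delta$ subset of $2^\omega$. The map $\psi(z)=\{n:z_n(j(z))=1\}$ is continuous on $Z$, so $H=j[\psi^{-1}[S]]$ is $\bD^0_{1+\alpha}$. By Theorem \ref{DS}, $\chi_H$ is the $\I$-limit of some continuous functions $f_n$. Pick $z_n\in\Omega$ equal to $0$ on $\{f_n\leq 1/3\}$ and to $1$ on $\{f_n\geq 2/3\}$, and let $z=(z_n)_{n\in\omega}$. If $j(z)\in H$, then $\psi(z)\in\I^*$, so $j(z)\notin H$. If $j(z)\notin H$, then $\psi(z)\in\I$, so $j(z)\in H$. This is a contradiction.
\end{proof}

\section{Finite-dimensional spaces}

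In this section all ideals are on $\omega$. One inclusion in (\ref{equality}) needs no assumption on dimension. It is known (cf. \cite{DS}), but the proof is short.

\begin{lem}
\label{upper}
If $\I$ is an analytic ideal of rank $\alpha$ and $X$ is a Polish space, then $\LIM{\I}{X}\subset\B_\alpha(X)$.
\end{lem}

\begin{proof}
Let $S\in\bS^0_{1+\alpha}$ contain $\I$ and be disjoint from $\I^*$. Let $f$ be the $\I$-limit of continuous functions $f_n$. On the set
$$H=\{(x,t)\in X\times\R:f_n(x)\neq t\text{ for all }n\}$$
the map $(x,t)\mapsto\{n:f_n(x)<t\}$ is continuous. So the preimage of $S$ has the form $H\cap P$, where $P\subset X\times\R$ is $\bS^0_{1+\alpha}$. For $(x,t)\in H$ we have $(x,t)\in P$ if $t<f(x)$, and $(x,t)\notin P$ if $t>f(x)$. The sections $H_x$ are co-countable. Hence $f(x)>r$ if and only if $P_x$ is nonmeager in $(r,\infty)$. By Montgomery's theorem \cite[22.22]{Kechris}, this is a $\bS^0_{1+\alpha}$ condition on $x$. The same applies to $-f$.
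\end{proof}

For the other inclusion we approximate a function separately on several zero-dimensional subspaces and then take the median. The required covers are of the kind introduced by Ostrand \cite{Ostrand} in connection with Kolmogorov's superposition theorem.

We use three classical facts about a separable metrizable space $X$ (cf. \cite[Chapter 1]{Engelking}), counting the empty set as zero-dimensional. If $\dim X\leq d$, then $X$ is a union of $d+1$ zero-dimensional sets. Every zero-dimensional subset of $X$ is contained in a zero-dimensional $G_\delta$ set. A countable union of zero-dimensional $F_\sigma$ sets is zero-dimensional.

\begin{lem}
\label{cover}
If $X$ is a Polish space with $\dim X\leq d$, then there are zero-dimensional $G_\delta$ sets $Z_0,Z_1,\ldots\subset X$ such that each point of $X$ lies outside at most $d$ of them.
\end{lem}

\begin{proof}
Start with zero-dimensional $G_\delta$ sets $Z_0,\ldots,Z_d$ covering $X$. Suppose that $m\geq d$ and that each point lies outside at most $d$ of the sets $Z_0,\ldots,Z_m$. For $J\subset\{0,\ldots,m\}$ with $|J|=d$, the $F_\sigma$ set $T_J=X\setminus\bigcup_{j\in J}Z_j$ is contained in $Z_i$ for each $i\leq m$ outside $J$. So each $T_J$ is zero-dimensional, and so is their union. Let $Z_{m+1}$ be a zero-dimensional $G_\delta$ set containing this union. It contains every point lying outside exactly $d$ of the previous sets, so the induction can continue.
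\end{proof}

\begin{prop}
\label{gluing}
Let $\I$ be any ideal, and let $X$ be a Polish space which is a countable union of closed finite-dimensional sets. Suppose that $f\colon X\to\R$ satisfies $f\upharpoonright Z\in\LIM{\I}{Z}$ for every zero-dimensional $G_\delta$ set $Z\subset X$. Then $f\in\LIM{\I}{X}$.
\end{prop}

\begin{proof}
{\bf Case 1.} Assume that $\dim X\leq d$. Take $Z_0,\ldots,Z_{4d}$ from Lemma \ref{cover}. For $j\leq 4d$, let $f\upharpoonright Z_j$ be the $\I$-limit of functions $g^j_n\in\C(Z_j)$.

There are open sets $U^j_n\supset Z_j$ and functions $h^j_n\in\C(U^j_n)$ with $|h^j_n-g^j_n|\leq 2^{-n}$ on $Z_j$. Indeed, each $z\in Z_j$ has an open neighborhood $V_z\subset X$ such that $|g^j_n-g^j_n(z)|<2^{-n}$ on $V_z\cap Z_j$. Put $U^j_n=\bigcup_zV_z$ and $h^j_n=\sum_z g^j_n(z)p_z$, where $(p_z)$ is a locally finite partition of unity on $U^j_n$ subordinate to $(V_z)$.

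Next we shrink these open sets to closed ones. Let $u^j_n\colon X\to[0,1]$ be continuous and positive exactly on $U^j_n$. Let $u_n(x)$ be the $(d+1)$-st term of the nondecreasing rearrangement of $u^0_n(x),\ldots,u^{4d}_n(x)$. The function $u_n$ is continuous. It is positive, since at most $d$ of these numbers vanish. Hence
$$F^j_n=\{x\in X:u^j_n(x)\geq u_n(x)\}$$
is a closed subset of $X$ contained in $U^j_n$. Moreover, for each $n$, every point lies outside at most $d$ of the sets $F^0_n,\ldots,F^{4d}_n$.

Extend $h^j_n\upharpoonright F^j_n$ to $f^j_n\in\C(X)$ by the Tietze theorem. Let $f_n(x)$ be the median of $f^0_n(x),\ldots,f^{4d}_n(x)$. Then $f_n$ is continuous.

Fix $x\in X$ and $\epsilon>0$. The set $J=\{j\leq 4d:x\in Z_j\}$ has at least $3d+1$ elements, and
$$M=\{n:|h^j_n(x)-f(x)|<\epsilon\text{ for all }j\in J\}\in\I^*.$$
Let $n\in M$. At least $2d+1$ indices $j\in J$ satisfy $x\in F^j_n$. So at least $2d+1$ of the $4d+1$ numbers $f^j_n(x)$ lie in the interval $(f(x)-\epsilon,f(x)+\epsilon)$. Then their median lies there too. Thus $f$ is the $\I$-limit of $(f_n)$.

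{\bf Case 2.} In general, let $X=\bigcup_kX_k$ with each $X_k$ closed and finite-dimensional. By Case 1, $f\upharpoonright X_k$ is the $\I$-limit of some functions $f^k_n\in\C(X_k)$. Write $X_k\setminus\bigcup_{l<k}X_l$ as an increasing union of closed sets $X_{k,n}$, $n\in\omega$. The sets $X_{0,n},\ldots,X_{n,n}$ are closed and pairwise disjoint, so there is $f_n\in\C(X)$ equal to $f^k_n$ on $X_{k,n}$ for all $k\leq n$. For each $x$ there is $k$ such that $x\in X_k$ and $f_n(x)=f^k_n(x)$ for almost all $n$. Hence $f$ is the $\I$-limit of $(f_n)$.
\end{proof}

For many ideals the median can be replaced by an integral, and then dimension plays no role. Solecki's ideal $\mathcal{S}$ lives on the set of clopen subsets of $2^\omega$ of measure $1/2$ and is generated by the sets $\{U:x\in U\}$, $x\in 2^\omega$. Solecki proved in \cite{Solecki} that if an analytic ideal $\I$ has no restriction Kat\v{e}tov above $\mathcal{S}$, then Fatou's lemma holds for lower limits along $\I$. In particular, $\I$-limits of uniformly bounded sequences of measurable functions then commute with integration against probability measures.

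\begin{prop}
If $\I$ is an analytic ideal and $\mathcal{S}\not\leq_K\I\upharpoonright Y$ for all $Y\notin\I$, then (\ref{equality}) holds for every Polish space $X$.
\end{prop}

\begin{proof}
By Milutin's lemma (cf. \cite{Pelczynski}) there are a continuous surjection $p\colon 2^\omega\to[0,1]^\omega$ and probability measures $\mu_x$ on $2^\omega$, depending weakly continuously on $x\in[0,1]^\omega$, such that $\mu_x$ is concentrated on $p^{-1}(x)$. Regard $X$ as a $G_\delta$ subset of $[0,1]^\omega$ and put $Z=p^{-1}[X]$.

Let $f\in\B_{\rk(\I)}(X)$. Replacing $\R$ by its homeomorphic copy $(-1,1)$, we may work with functions into $(-1,1)$. By Theorem \ref{DS}, $f\circ p$ is the $\I$-limit of continuous functions $g_n\colon Z\to(-1,1)$. The functions $f_n(x)=\int_Zg_n\,d\mu_x$ map $X$ continuously into $(-1,1)$, and by Solecki's theorem their $\I$-limit is $f$. The other inclusion is Lemma \ref{upper}.
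\end{proof}

\section{Strongly infinite-dimensional compacta}

Throughout this section $K$ is a strongly infinite-dimensional compact metrizable space, as witnessed by the pairs $(F^0_i,F^1_i)$. Fix continuous functions $h_i\colon K\to[0,1]$ equal to $0$ on $F^0_i$ and to $1$ on $F^1_i$. Consider the $\bP^0_3$ set
\begin{equation}
\label{E}
E=\{y\in K:\lim_{i\to\infty}h_i(y)=0\}.
\end{equation}

We will show that $E$ cannot be described by countably many continuous maps into zero-dimensional spaces. The plan is to remove the domains of these maps one at a time, by cutting a minimal ``large'' compact set. We take this plan from the homological argument of Banakh and Cauty \cite{BC} concerning countable unions of hereditarily disconnected sets in the Hilbert cube. The cutting step, Lemma \ref{minimal}(1), is a version of the classical construction of infinite-dimensional Cantor manifolds due to Sklyarenko (cf. \cite{Engelking}). A related phenomenon in computability theory, which also guided us, was found by Miller \cite{Miller}.

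\begin{defin}
Let $m\in\omega$ and $0<\epsilon\leq 1$. A sequence $(g_i)_{i\geq m}$ in $\C(K)$ is \emph{$\epsilon$-admissible} if each $g_i$ is equal to $-1$ on $\{h_i=0\}$ and to $1$ on $\{h_i\geq\epsilon\}$. A closed set $L\subset K$ is \emph{$(m,\epsilon)$-essential} if every $\epsilon$-admissible sequence $(g_i)_{i\geq m}$ has a common zero in $L$. It is \emph{$\epsilon$-essential} if it is $(m,\epsilon)$-essential for some $m$.
\end{defin}

By our assumption, $K$ is $(0,1)$-essential.

\begin{lem}
\label{basic}
Let $L$ be $(m,\epsilon)$-essential and let $0<\delta\leq\epsilon$.
\begin{enumerate}
\item The set $\{y\in L:h_i(y)\leq\delta\text{ for all }i\geq m\}$ is $(m,\delta)$-essential.
\item There is $y\in L$ with $h_i(y)=\delta/2$ for all $i\geq m$. In particular, $L$ has more than one point.
\item $L$ contains a minimal $(m,\epsilon)$-essential set.
\end{enumerate}
\end{lem}

\begin{proof}
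{\bf(1):} A $\delta$-admissible sequence $(g_i)_{i\geq m}$ is $\epsilon$-admissible, so it has a common zero $y\in L$. Since $g_i(y)\neq 1$, we have $h_i(y)<\delta$ for all $i\geq m$.

{\bf(2):} Take a common zero of the functions $\min\{1,2h_i/\delta-1\}$, $i\geq m$.

{\bf(3):} The set of common zeros of a sequence is compact. If it meets each member of a chain of closed sets, then it meets their intersection. So Zorn's lemma applies.
\end{proof}

\begin{lem}
\label{minimal}
Let $L$ be a minimal $(m,\epsilon)$-essential set.
\begin{enumerate}
\item If $L=L_0\cup L_1$, where $L_0$ and $L_1$ are proper closed subsets of $L$, then $L_0\cap L_1$ is $\epsilon$-essential.
\item Every nonempty relatively open subset of $L$ contains an $\epsilon$-essential set.
\item $E\cap L$ is meager in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf(1):} By minimality, for $k=0,1$ there is an $\epsilon$-admissible sequence $(g^k_i)_{i\geq m}$ with no common zero in $L_k$. By compactness there is $n>m$ such that, for $k=0,1$, already the functions $g^k_i$ with $m\leq i<n$ have no common zero in $L_k$.

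We claim that $L_0\cap L_1$ is $(n,\epsilon)$-essential. Otherwise there is an $\epsilon$-admissible sequence $(g_i)_{i\geq n}$ whose set $Z$ of common zeros misses $L_0\cap L_1$. The closed sets $Z\cap L_0$ and $Z\cap L_1$ are disjoint, so there is a continuous $u\colon K\to[0,1]$ equal to $k$ on $Z\cap L_k$ for $k=0,1$. Define
$$g_i=(1-u)g^0_i+ug^1_i\qquad\text{for }m\leq i<n.$$
The sequence $(g_i)_{i\geq m}$ is $\epsilon$-admissible, so it has a common zero $y\in L$. Then $y\in Z\cap L_k$ for some $k$. Hence $g^k_i(y)=g_i(y)=0$ for all $m\leq i<n$, which contradicts the choice of $n$.

{\bf(2):} Let $U$ be such a set. Take $a\in U$ and $b\in L\setminus\{a\}$. Choose a relatively open $V\subset L$ with $a\in V$ and $\overline{V}\subset U\setminus\{b\}$. Apply (1) to $L_0=\overline{V}$ and $L_1=L\setminus V$.

{\bf(3):} For each $n$, the set $\{y\in L:h_i(y)>\epsilon/4\text{ for some }i\geq n\}$ is open in $L$. It is dense in $L$ by (2) and Lemma \ref{basic}(2). The intersection of these sets is disjoint from $E$.
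\end{proof}

\begin{prop}
\label{fibers}
Suppose that $E=\bigcup_{k\in\omega}E_k$ and that $S_k$ is a continuous map from $E_k$ into a zero-dimensional metrizable space, for each $k$. Then some fiber of some $S_k$ is not contained in any $G_\delta$ subset $G$ of $K$ with $G\subset E$.
\end{prop}

\begin{proof}
Suppose otherwise. We first show that, for all $k$ and $\epsilon$, every $\epsilon$-essential set $L$ contains an $\epsilon$-essential set disjoint from $E_k$. By Lemma \ref{basic}(3) we may assume that $L$ is a minimal $(m,\epsilon)$-essential set for some $m$.

{\bf Case 1.} If $E_k\cap L$ is not dense in $L$, we apply Lemma \ref{minimal}(2).

{\bf Case 2.} Assume that $E_k\cap L$ is dense in $L$. If $S_k$ were constant on $E_k\cap L$, then $E\cap L$ would contain a dense $G_\delta$ subset of $L$. This is impossible by Lemma \ref{minimal}(3) and the Baire category theorem. So $S_k$ takes at least two values on $E_k\cap L$. Separating them by a clopen set, we obtain a partition of $E_k\cap L$ into nonempty relatively clopen sets $P_0$ and $P_1$. Let $L_0$ and $L_1$ be their closures in $L$. By density, $L=L_0\cup L_1$. Moreover, $L_0\cap P_1=L_1\cap P_0=\emptyset$. Hence $L_0$ and $L_1$ are proper subsets of $L$, and $L_0\cap L_1$ is disjoint from $E_k$. By Lemma \ref{minimal}(1), $L_0\cap L_1$ is as needed.

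Using this fact and Lemma \ref{basic}(1) alternately, we construct closed sets $K=M_0\supset M_1\supset\ldots$ such that for each $k$:
\begin{itemize}
\item $M_k$ is $2^{-k}$-essential;
\item $\limsup_ih_i(y)\leq 2^{-k}$ for all $y\in M_k$;
\item $M_{k+1}\cap E_k=\emptyset$.
\end{itemize}
These sets are nonempty and compact, so they have a common point. It belongs to $E$ but to none of the sets $E_k$, which is a contradiction.
\end{proof}

\section{Ideal limits and dimension}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
{\bf(1):} Let $f\in\B_{\rk(\I)}(X)$. Every $G_\delta$ subset of $X$ is Polish, so by Theorem \ref{DS} the function $f$ satisfies the assumption of Proposition \ref{gluing}. Hence $f\in\LIM{\I}{X}$. The other inclusion is Lemma \ref{upper}.

{\bf(2):} Let $K\subset X$ be compact and strongly infinite-dimensional, and let $E$ be given by (\ref{E}). Then $f=\chi_E$ belongs to $\B_3(X)$. Suppose that $D\subset 2^\omega$, that $Y\subset\Omega$ is not in $\ND_D$, and that $f$ is the $(\ND_D\upharpoonright Y)$-limit of continuous functions $(f_c)_{c\in Y}$. For $y\in K$ define
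$$A(y)=\{c\in Y:f_c(y)<2/3\},\qquad B(y)=\{c\in Y:f_c(y)>1/3\}.$$
Both families satisfy the assumption of Lemma \ref{continuity}, and $A(y)\cup B(y)=Y$. Moreover, $A(y)\in\ND_D$ for $y\in E$, and $B(y)\in\ND_D$ for $y\in K\setminus E$.

Let $O$ be the interior of the closure of $Y$ in $\Omega$. Since $Y\notin\ND_D$, the open set $O\cap[\sigma]$ is nonempty for every pattern $\sigma\subset\chi_D$. For such $\sigma$ put
$$G_\sigma=\{y\in K:B(y)\text{ is dense in }O\cap[\sigma]\}.$$
By Lemma \ref{continuity}(2), this is a $G_\delta$ subset of $K$. It has the following two properties:
\begin{itemize}
\item[(a)] $G_\sigma\subset E$;
\item[(b)] if $\sigma$ is thin for $A(y)$, then $y\in G_\sigma$.
\end{itemize}
To see (a), let $y\in K\setminus E$. Some pattern $\tau\subset\chi_D$ is thin for $B(y)$, and we may assume that $\tau\supset\sigma$. Then $B(y)$ is not dense in the nonempty open set $O\cap[\tau]\subset O\cap[\sigma]$, so $y\notin G_\sigma$. To see (b), note that $Y$ is dense in $O\cap[\sigma]$. It remains so after removing the nowhere dense set $A(y)\cap[\sigma]$, and $Y\setminus A(y)\subset B(y)$.

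Let $\bar W=(W^0,\ldots,W^{r-1})$ be a finite, possibly empty, sequence of frames. Define $E_{\bar W}$ as the set of all $y\in E$ such that the points $s_{W^i}(A(y))$, $i<r$, are all defined and the restriction of $\chi_D$ to these points is thin for $A(y)$. Define $S_{\bar W}\colon E_{\bar W}\to(2^\omega)^r$ by
$$S_{\bar W}(y)=\big(s_{W^0}(A(y)),\ldots,s_{W^{r-1}}(A(y))\big).$$
This map is continuous by Lemma \ref{continuity}(1).

For each $y\in E$ there is a minimal pattern $\sigma\subset\chi_D$ which is thin for $A(y)$. So, by Lemma \ref{recover}, the countably many sets $E_{\bar W}$ cover $E$. By (b), the fiber of $S_{\bar W}$ over $(x_0,\ldots,x_{r-1})$ is contained in $G_\sigma$, where $\sigma=\chi_D\upharpoonright\{x_0,\ldots,x_{r-1}\}$. In view of (a), this contradicts Proposition \ref{fibers}.

The last sentence of the theorem follows by taking $Y=\Omega$ and $D$ as in Theorem \ref{Complexity}.
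\end{proof}

For both corollaries we need one observation. On a Polish space $X$, every $f\in\B_3(X)$ is an iterated limit $\lim_i\lim_j\lim_kf_{ijk}$ of continuous functions, and hence it is their $\Fin^3$-limit. As $\rk(\Fin^3)=3$, Lemma \ref{upper} gives
\begin{equation}
\label{fin3}
\LIM{\Fin^3}{X}=\B_3(X).
\end{equation}

\begin{proof}[Proof of Corollary \ref{convex}]
{\bf(1) $\Rightarrow$ (2):} This is Theorem \ref{MainTheorem}(1).

{\bf(2) $\Rightarrow$ (3) $\Rightarrow$ (4):} Immediate.

{\bf(4) $\Rightarrow$ (1):} Suppose that $X$ is infinite-dimensional. We may assume that $0\in X$. Then $X$ contains a linearly independent sequence converging to $0$. Its closed convex hull is an infinite-dimensional compact convex set, so it is homeomorphic to the Hilbert cube by Keller's theorem.

Take a Borel set $D\subset 2^\omega$ which is not $\bS^0_4$. The ideal $\ND_D$ is Borel by the computation in the proof of Theorem \ref{Complexity}. By Theorem \ref{MainTheorem}(2), $\B_3(X)\not\subset\LIM{\ND_D}{X}$.

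On the other hand, identify $2^\omega$ with a subset of $X$ and enumerate $\Omega=\{c_n:n\in\omega\}$ without repetitions. Extend each $c_n$ to a continuous function on $X$ vanishing outside the $2^{-n}$-neighborhood of $2^\omega$. The $\ND_D$-limit of these extensions is the characteristic function of $D$ in $X$, which is not in $\B_3(X)$. By (\ref{fin3}), the families given by $\Fin^3$ and $\ND_D$ are incomparable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
Let $\I=\ND_D$ be the ideal of rank $\alpha$ from Theorem \ref{Complexity}. Suppose that $\Fin^3\leq_K\I\upharpoonright Y$ for some $Y\notin\I$. Then, by (\ref{fin3}), every function in $\B_3([0,1]^\omega)$ is an $(\I\upharpoonright Y)$-limit of continuous functions. This contradicts Theorem \ref{MainTheorem}(2).
\end{proof}

\end{document}
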